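# Reductive subgroups of complexity at most one in arbitrary characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knop and Röhrle classified the connected reductive spherical subgroups, that is, those of complexity zero, of semisimple groups in positive characteristic. We extend the classification to complexity at most one, in every characteristic. We also determine exactly which of these subgroups fail to lift to characteristic zero. In the spherical case this happens only in characteristic 2. In complexity one it happens for infinitely many isogeny classes in every positive characteristic.

## 1. Introduction

Let $k$ be algebraically closed of characteristic $p>0$. Subgroups are closed and reduced. A *pair* $X=(G,H)$ consists of a connected semisimple group $G$ and a connected reductive subgroup $H$. Its *complexity* $c(X)=c(G,H)$ is the minimal codimension of an $H$-orbit in the flag variety $G/B$, or equivalently of a $B$-orbit in $G/H$. The pair is *spherical* if $c(X)=0$. The case of reductive $G$ reduces to this one on dividing by the connected centre.

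Two pairs are *isogenous* if they are linked by isogenies of the ambient groups that map the subgroups onto each other. As in [KR2], automorphisms, Frobenius maps and special isogenies are allowed. Isogenies preserve complexity, so we may assume that $G=\prod G_i$ with $G_i$ simple.

A pair is *liftable* if it is isogenous to $(\mathcal G_k,\rho(\mathcal H_k))$ for some homomorphism $\rho:\mathcal H\to\mathcal G$ of split reductive group schemes over a discrete valuation ring of characteristic 0 with residue field $k$.

The *blocks* of $X$ are the pairs $X_i=(G_i,H_i)$, where $H_i$ is the projection of $H$. The bipartite graph $\Gamma(X)$ joins a simple factor of $H$ to each block in which it has non-trivial image. We call $X$ *connected* if $\Gamma(X)$ is connected.

### Previous results

Over $\mathbb C$, spherical pairs were classified by Krämer [Kr] for simple $G$, and by Brion [Bri] and Mikityuk [Mi] in general. Pairs of complexity one were classified by Panyushev [Pa] for simple $G$, and by Arzhantsev and Chuvashova [AC] in general.

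In positive characteristic, Brundan [Bru] showed that Krämer's pairs remain spherical. Knop and Röhrle classified spherical pairs for simple $G$ in [KR1] and for semisimple $G$ in [KR2]. To my knowledge, complexity one has not been classified in any positive characteristic, even for simple $G$.

### The building blocks

Table 1 is the Krämer–Panyushev list (see [AC, Tables 1, 2]). Up to central isogenies and automorphisms, it contains all complex pairs with $G$ simple, $H\neq G$ and $c\le1$. Here $a+b=n$ with $a,b\ge1$, and $T_r$ is an $r$-dimensional torus. Repetitions are harmless.

**Table 1.**

| $G$ | $H$ with $c=0$ | $H$ with $c=1$ |
|---|---|---|
| $SL_n$, $n\ge2$ | $SO_n$; $S(GL_a\times GL_b)$; $SL_a\times SL_b$ ($a\ne b$); $Sp_n$ ($n\ge4$ even); $Sp_{n-1}$, $Sp_{n-1}T_1$ ($n$ odd) | $SL_a\times SL_b$ ($a=b$); $SL_{n-2}T_2$ ($n\ge3$); $SL_{n-2}T_1$ ($n\ge5$, distinct characters on the last two coordinates); $Sp_4SL_2T_1$ ($n=6$) |
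| $Sp_{2n}$, $n\ge2$ | $GL_n$; $Sp_{2n-2}T_1$; $Sp_{2a}\times Sp_{2b}$ | $SL_n$; $Sp_{2n-2}$; $Sp_{2n-4}\times Sp_2^2$ ($n\ge3$); $S^3SL_2$ ($n=2$) |
| $SO_n$, $n\ge5$ | $SO_a\times SO_b$; $GL_{\lfloor n/2\rfloor}$; $SL_{n/2}$ ($n\equiv2\bmod4$); $\mathrm G_2$ ($n=7,8$); $Spin_7$ ($n=9$); $Spin_7\times SO_2$ ($n=10$) | $SO_{n-2}$; $SL_{\lfloor n/2\rfloor}$ ($n\not\equiv2\bmod4$); $\mathrm G_2\times SO_2$ ($n=9$); $Spin_7$ ($n=10$); $Spin_7\times SO_3$ ($n=11$) |
| $\mathrm G_2$ | $\mathrm A_2$; $\mathrm A_1\mathrm A_1$ | |
| $\mathrm F_4$ | $\mathrm B_4$; $\mathrm C_3\mathrm A_1$ | $\mathrm D_4$ |
| $\mathrm E_6$ | $\mathrm C_4$; $\mathrm F_4$; $\mathrm D_5$; $\mathrm D_5T_1$; $\mathrm A_5\mathrm A_1$ | $\mathrm B_4T_1$ |
| $\mathrm E_7$ | $\mathrm A_7$; $\mathrm D_6\mathrm A_1$; $\mathrm E_6T_1$ | $\mathrm E_6$ |
| $\mathrm E_8$ | $\mathrm D_8$; $\mathrm E_7\mathrm A_1$ | |

We use the usual split integral models (cf. [KR1, Cor. 3.5]), with three conventions.

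* $SO_{2r+1}\times SO_{2s+1}$ acts on the split quadratic space $V_{2r}\perp V_{2s}\perp\langle e,f\rangle$, where $e,f$ is a hyperbolic pair. The factors are the stabilizers of $e-f$ in $SO(V_{2r}\perp\langle e,f\rangle)$ and of $e+f$ in $SO(V_{2s}\perp\langle e,f\rangle)$. For $p=2$ this group is the preimage of $Sp_{2r}\times Sp_{2s}$ under $SO_{2r+2s+1}\to Sp_{2r+2s}$.
* $SO_{n-2}$ is embedded through $SO_{n-1}$.
* $S^3SL_2$ acts on the $\mathbb Z[\sqrt3]$-lattice with basis $x^3,\sqrt3x^2y,\sqrt3xy^2,y^3$. The invariant alternating form is unimodular on this lattice.

The resulting pairs over $k$, together with the *trivial* blocks $(K,K)$ for $K$ simple, are the *standard blocks*. We also need the following blocks.

**Table 2.**

| Name | $G$ | $H$ | Conditions |
|---|---|---|---|
| $\mathsf Y$ | $Sp_8$ | $\mathrm G_2\times Sp_2$ | $p=2$ |
| $\mathsf I_1(q)$ | $Sp_4$ | graph of the $q$-Frobenius in $Sp_2\times Sp_2$ | $q=p^r\ge4$ |
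| $\mathsf I_2$ | $SO_7$ | $PGL_3$, acting irreducibly | $p=3$ |
| $\mathsf I_3$ | $SL_6$ | $\mathrm G_2$ | $p=2$ |
| $\mathsf I_4(m)$ | $Sp_{2m+6}$ | $\mathrm G_2\times Sp_{2m}$ | $p=2$, $m\ge2$ |

The pairs $\mathsf I_1(2)$ and $\mathsf I_1(3)$ are omitted because they are isogenous to the standard block $S^3SL_2$. Indeed, with $W=k^2$, the lattice above reduces to $W\perp W^{(3)}$ for $p=3$ and to $W\otimes W^{(2)}$ for $p=2$. In the latter case, apply the special isogeny of $Sp_4$, which carries $SO_4$ to $Sp_2\times Sp_2$.

### The new results

A *diagram* $D$ consists of:

1. finitely many blocks $(G_i,H_i)$, each standard or, if $p=2$, equal to $\mathsf Y$;
2. a partition of the simple factors of $\prod H_i$ into classes of equal Dynkin type, such that the incidence graph of blocks and classes (one edge per factor) is a forest, and the $\mathrm G_2$ of each $\mathsf Y$ is alone in its class;
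3. a subtorus $S\subseteq\prod Z(H_i)^\circ$, specified by its cocharacter lattice.

Let $X_k(D)=(\prod G_i,H)$, where $H$ is generated by $S$ and the untwisted diagonal subgroup of each class. The same data define a complex pair $X_{\mathbb C}(D)$, with one rule: each $\mathsf Y$ is replaced by $(SL_5,SL_3\times SL_2)$, where $SL_2$ takes the place of $Sp_2$.

**Theorem A.**

1. *For every diagram $D$ we have $c(X_k(D))=c(X_{\mathbb C}(D))$. The pairs $\mathsf I_1,\dots,\mathsf I_4$ have complexity one.*
2. *A pair over $k$ has complexity at most one if and only if it is isogenous to one of the following:*
   * *$X_k(D)$, where $c(X_{\mathbb C}(D))\le1$;*
   * *$\mathsf I_j\times X_k(D)$, where $X_{\mathbb C}(D)$ is spherical and $D$ may be empty.*

The complex pairs of complexity at most one are listed in [AC, Tables 1–4 and Remark 2], so this is a complete classification.

A *marked pair* is a pair with a distinguished factor of type $\mathrm A_1$, which we underline. The pair $X*X'$ is obtained from $X\times X'$ by replacing the two marked factors by their diagonal, which becomes the marked factor. We mark $\mathsf Y$ at $Sp_2$ and put
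$$
\begin{aligned}
\mathsf P_n&=(Sp_{2n+2},\,Sp_{2n}\times\underline{Sp_2})&&(n\ge0),\\
\mathsf Q_n&=(SL_{n+2},\,SL_nT_1\underline{SL_2})&&(n\ge1),\\
\mathsf Q'_n&=(SL_{n+2},\,SL_n\times\underline{SL_2})&&(n\ge3).
\end{aligned}
$$
Let $\mathsf R_n$ be $\mathsf P_n*\mathsf P_1$, marked instead at the other $Sp_2$ of $\mathsf P_1$.

**Theorem B.** *A pair of complexity at most one is liftable if and only if none of its blocks is isogenous to an entry of Table 2. Up to isogeny, the connected non-liftable pairs of complexity at most one are exactly the following.*

| Characteristic | $c=0$ | $c=1$ |
|---|---|---|
| $p\ge5$ | none | $\mathsf I_1(q)$ |
| $p=3$ | none | $\mathsf I_1(q)$, $\mathsf I_2$ |
| $p=2$ | $\mathsf Y$, $\mathsf Y*\mathsf P_n$ | $\mathsf I_1(q)$, $\mathsf I_3$, $\mathsf I_4(m)$, $\mathsf Y*\mathsf Y$, $\mathsf Y*\mathsf Q_n$, $\mathsf Y*\mathsf Q'_n$, $\mathsf Y*\mathsf R_n$, $\mathsf Y*\mathsf P_m*\mathsf P_n$ |

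*The pairs $\mathsf I_1(q)$, $q\geq4$, are pairwise non-isogenous.*

Recall that $H$ is *$G$-completely reducible* ($G$-cr) if, whenever $H$ lies in a parabolic subgroup, it lies in a Levi factor of that subgroup.

**Corollary C.** *Suppose $c(G,H)\le1$. Then $H$ fails to be $G$-cr if and only if $p=2$ and some block is isogenous to $(SL_{2m+1},SO_{2m+1})$ or $(SO_{2m+3},SO_{2m+1})$ with $m\ge1$.*

The connected spherical case of Theorem A recovers the main theorem of [KR2], whose series (S9) is $\mathsf Y*\mathsf P_n$. That theorem is not used below. Its hypothesis "indecomposable" must be read as "connected". For example, $(SL_3^2,SL_2^2T_1)$ with diagonal $T_1$ is spherical and is not a product, but it is not in the table of [KR2]. Theorem A covers such pairs as well.

We use the Brion–Mikityuk list in the following form.

**(BM)** The connected spherical complex pairs with at least two blocks in which some factor of type $\mathrm A_1$ is shared between blocks are the pairs $Z*\mathsf P_n$, where $Z$ is one of $\mathsf P_m$, $\mathsf Q_m$, $\mathsf Q'_m$, $\mathsf R_m$, $\mathsf P_l*\mathsf P_m$.

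## 2. General tools

The first lemma extends the deformation argument of [KR1, Thm. 3.4], for reductive subgroups, from sphericity to arbitrary complexity.

**Lemma 1.** *Let $\rho:\mathcal H\to\mathcal G$ be a homomorphism of split reductive group schemes over a discrete valuation ring $\mathcal O$ with residue field $k$. The images of $\rho$ in the special and geometric generic fibres have the same complexity.*

*Proof.* Write $(G,H)$ for the special pair, $c$ for its complexity, and $c_\eta$ for the generic complexity. Upper semicontinuity of stabilizer dimensions on the irreducible scheme $\mathcal G/\mathcal B$ gives $c_\eta\le c$.

By Rosenlicht's theorem there are $c$ algebraically independent $B$-invariant rational functions on the affine variety $G/H$. Their ideal of common denominators contains a $B$-eigenvector $f_0$. So the functions are $f_1/f_0,\dots,f_c/f_0$, where the $f_i$ are regular $B$-eigenfunctions of the same weight. Equivalently, the $f_i$ are $H$-invariant sections of a line bundle $\mathcal L$ on $G/B$ attached to a dominant weight.

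By Kempf vanishing, the algebra $A=\bigoplus_nH^0(\mathcal G/\mathcal B,\mathcal L^n)$ surjects onto the corresponding algebra over $k$ [J, II.8.8]. Split reductive groups are power reductive over any base: under an equivariant surjection of algebras, every invariant has a power that lifts to an invariant [FvdK]. Hence for some $n$ all the $f_i^n$ lift to elements $\tilde f_i\in A_n^{\mathcal H}$.

A homogeneous polynomial relation among the $\tilde f_i$ could be scaled to have coefficients in $\mathcal O$, not all in the maximal ideal. It would then reduce to a non-trivial relation among the $f_i^n$. So the invariants $\tilde f_i/\tilde f_0$ are algebraically independent, and $c_\eta\ge c$. ∎

Suppose $H$ lies in a parabolic subgroup $P=L\ltimes U$, and let $\bar H$ be its image in $L$. Choose a cocharacter $\lambda$ defining $P$ and $L$. Lemma 1, applied to $h\mapsto\lambda(t)h\lambda(t)^{-1}$ over $k[t]_{(t)}$, gives
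$$c(G,H)=c(G,\bar H).\tag{1}$$

Put $N(G)=\dim G/B$ and $s(X)=\dim H_x$ for generic $x\in G/B$. Then
$$c(X)=N(G)-\dim H+s(X).\tag{2}$$
In particular, $c(X)\le1$ implies the *dimension bound* $\dim H\ge N(G)-1$. Complexity is additive in products, and it does not increase on projecting to some of the factors of $G$.

Let $H\subseteq M\subseteq G$ with $M$ connected reductive. The $H$-orbits in $Mx$ correspond to the $M_x$-orbits in $M/H$, with equal codimensions. For generic $x\in G/B$ we obtain a quantitative form of the transitivity lemma of [KR2]:
$$c(G,H)=c(G,M)+\min_{y\in M/H}\operatorname{codim}M_xy\ \ge\ c(G,M)+c(M,H).\tag{3}$$
The inequality holds because $M_x^\circ$ is solvable.

Let $K$ be a product of simple factors of $H$, and let $H^K$ be the identity component of the kernel of $H\to K_{\rm ad}$. Define $d(K)$ to be the dimension of the image of a generic stabilizer $H_x$ in $K_{\rm ad}$. Then $d(K)\le s(X)$ and $d(K)\le\dim K-N(K)$. By (3),
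$$c(G,H^K)=c(X)+\dim K-d(K),\tag{4}$$
$$c(G,J)\ge c(X)+\dim H/J-d(K)\qquad\text{whenever }H^K\subseteq J\subseteq H.\tag{5}$$
By (4) and Lemma 1, the numbers $d(K)$ of a standard block are the same as over $\mathbb C$.

For a marked pair, write $d\in\{0,1,2\}$ for the value at the marked factor. Over $\mathbb C$ the next formula is essentially [AC, Remark 1].

**Lemma 2.** $c(X*X')=c(X)+c(X')+\max(0,\,3-d-d')$.

*Proof.* Apply (3) with $M$ the product of the two subgroups. Up to finite maps, $M/H$ is $PGL_2$, and $M_x^\circ$ acts by left and right multiplication through connected solvable subgroups of dimensions $d$ and $d'$.

A one-dimensional subgroup meets a generic conjugate of another in a finite group. A non-trivial connected subgroup has a dense orbit on $\mathbb P^1$. So the generic double coset has dimension $\min(3,d+d')$. ∎

## 3. Numerical properties of the blocks

For a complex symmetric pair, the Iwasawa decomposition shows that $H_x^\circ$ is a Borel subgroup of the centralizer in $H$ of a Cartan subspace. For the three Grassmannian families, with $a\ge b$, these centralizers are as follows, up to finite groups:
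$$
\begin{array}{c|ccc}
H&S(GL_a\times GL_b)&SO_a\times SO_b&Sp_{2a}\times Sp_{2b}\\\hline
\text{centralizer}&(GL_{a-b}\times T_b)\cap SL_{a+b}&SO_{a-b}&Sp_{2a-2b}\times Sp_2^b
\end{array}\tag{6}
$$
Here $T_b$ and $Sp_2^b$ are embedded diagonally in the two factors of $H$.

**Lemma 3.** *Let $X$ be a non-trivial standard block.*

* (a) *If $K$ is a simple factor of rank at least 2, then $d(K)\le N(K)$.*
* (b) *If $K\ne K'$ are factors of type $\mathrm A_1$, then $c(X)+3-d(KK')\ge2$. The only exception is $X$ isogenous to $(Sp_4,Sp_2^2)$, where this number is 1.*
* (c) *If $K$ has type $\mathrm A_1$, then $d(K)=2$ exactly when $X$, marked at $K$, is some $\mathsf P_n$.*

*Proof.* We may work over $\mathbb C$.

(a) In the families (6), the image of $H_x^\circ$ in $K=SL_r$, $SO_r$ or $Sp_{2r}$ lies in a Borel subgroup of $GL_{r-1}$, $SO_{r-1}$ or $Sp_{2r-2}\times Sp_2$ respectively. Each of these Borel subgroups has dimension at most $N(K)$. The bound passes to subgroups that still have $K$ as a factor.

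For the remaining entries, (2) gives $s\le N(K)$. Explicitly:

* $s=2m$ for $Sp_{2m}\subset SL_{2m}$, where $m\ge2$;
* $s\le m$ for $GL_m$ and $SL_m$ in $SO_{2m}$, where $m\ge3$;
* $s=5$ for $(SO_7,\mathrm G_2)$, $(SO_9,Spin_7)$ and $(\mathrm F_4,\mathrm D_4)$;
* in every other case, either $s\le2$, or $G$ is exceptional and $s\le16\le N(K)$.

(b) By (4), the number equals $c(G,H^{KK'})-3$. For $(Sp_4,Sp_2^2)$ it is $4-3=1$. For $G=SL_4$, $\mathrm G_2$, $SO_7$ or $Sp_6$ we have $N(G)-\dim H^{KK'}\ge5$.

Two families remain. For $SO_a\times SO_4$ with $a\ge4$, (6) gives $d(KK')=0$. For $Sp_{2n-4}\times Sp_2^2$ with $n\ge4$, (4) and (6) give $c(Sp_{2n},Sp_{2n-4})=10-4=6$, so $d(KK')=1$.

(c) By (6), $d=2$ for $\mathsf P_n$. If $c(X)=0$ and $d=2$, then $X*X$ is spherical by Lemma 2, and (BM) gives $X=\mathsf P_n$. An entry of complexity one with an $\mathrm A_1$ factor has $s\le1$, except for the last family in (b). There $d(K)\le d(KK')=1$. ∎

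**Lemma 4.** *Each $\mathsf I_j$ has complexity one, and $d(K)<N(K)$ for each of its simple factors $K$. The pair $\mathsf Y$ is spherical, with $d(Sp_2)=1$ and $d(\mathrm G_2)\le1$.*

*Proof.* **The pairs $\mathsf I_1,\mathsf I_2,\mathsf I_3$.** Here $N(G)-\dim H=1$, so it suffices to prove $s=0$.

By [KR1, Thm. 4.1], the identity component of a generic $B$-stabilizer on an affine $G$-variety is a Borel subgroup of a reductive group. So if $s>0$, the generic $H_x$ contains a non-trivial torus.

As $\lambda$ ranges over the non-zero cocharacters of a maximal torus of $H$, only finitely many fixed-point sets $(G/B)^\lambda$ occur. Hence some $H\cdot(G/B)^\lambda$ would be dense. The components of $(G/B)^\lambda$ are flag varieties of $Z_G(\lambda)$, and they are stable under $Z_H(\lambda)$. Density therefore implies
$$\dim G/Z_G(\lambda)\le2\dim H/Z_H(\lambda).$$

On the natural module of $G$, the weights of $H$ are $\pm q,\pm1$ for $\mathsf I_1$, the roots and zero for $\mathsf I_2$, and the short roots for $\mathsf I_3$. This gives the following values.

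| Pair | $\lambda$ in $H$ | $\dim G/Z_G(\lambda)$ | $2\dim H/Z_H(\lambda)$ |
|---|---|---|---|
| $\mathsf I_1$ | regular | $8$ | $4$ |
| $\mathsf I_2$ | regular | $\ge16$ | $12$ |
| $\mathsf I_2$ | singular | $14$ | $8$ |
| $\mathsf I_3$ | regular | $30$ | $24$ |
| $\mathsf I_3$ | singular | $24$ or $26$ | $20$ |

The inequality fails in every case, so $s=0$.

**The pair $\mathsf I_4(m)$.** We compare it with $\mathsf I_3$. A generic complete flag $\Phi_\bullet$ in the symplectic space $k^6$ determines three orthogonal non-degenerate planes $\Phi_{2i}\cap\Phi_{2i-2}^\perp$, with a line in each. Its stabilizer in $Sp_6$ is therefore a Borel subgroup of $Sp_2^3$.

Now let $M=Sp(V_1)\times Sp(V_2)$, with $\dim V_1=6$ and $\dim V_2=2m$. Let $\Phi_\bullet$ be a generic isotropic flag in $V_1\perp V_2$. Then $\Phi_2$ is the graph of an anti-isometry between non-degenerate planes $\Pi\subset V_1$ and $\Pi'\subset V_2$. Moreover $\Phi_2^\perp=\Phi_2\oplus V'$, where $V'=(\Pi+\Pi')^\perp$.

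So the stabilizer of $\Phi_\bullet$ in $M$ is a product of two groups. One is a Borel subgroup of the diagonal $Sp(\Pi)$. The other is the stabilizer of the generic flag $\Phi_\bullet\cap V'$ in $Sp(V_1\cap V')\times Sp(V_2\cap V')$.

After two such steps, one plane of $V_1$ remains. The stabilizer induces a Borel subgroup on it, by a third step if $m\ge3$ and directly if $m=2$. Hence the image of $M_x$ in $Sp_6$ is again a Borel subgroup of $Sp_2^3$.

Both $(SL_6,Sp_6)$ and $(Sp_{2m+6},M)$ are spherical. Thus (3), applied to $Sp_6/\mathrm G_2$, gives $c(\mathsf I_4(m))=c(\mathsf I_3)=1$. By (4), $c(Sp_{2m+6},Sp_{2m})=21-6=15$, and so $d(\mathrm G_2)=0$. By (2), $d(Sp_{2m})\le s=(m-2)(m-3)<m^2$.

**The pair $\mathsf Y$.** It is spherical by [KR1, Prop. 4.5], so $s=1$. By (2), $c(Sp_8,\mathrm G_2)\ge2$. The pair $(Sp_8,\mathrm G_2T_1)$ is isogenous to the standard block $(SO_9,\mathrm G_2\times SO_2)$, which has complexity one. Hence $c(Sp_8,\mathrm G_2)=2$, and (4) gives $d(Sp_2)=1$. ∎

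## 4. Simple groups

For a power $q>1$ of $p$, let $\Delta_q\subset SO_4$ be the image of $SL_2$ on $W\otimes W^{(q)}$.

**Lemma 5.** *Let $C$ be $SL_n$, $Sp_n$ or $SO_n$, with $n$ even in the last case if $p=2$. Let $J\subsetneq C$ be connected and irreducible on $V=k^n$, with $\dim J\ge N(C)-1$. Then $J$ is one of the following.*

* *In $SL_n$: $SO_n$, $Sp_n$, or $\mathrm G_2$ ($n=6$, $p=2$).*
* *In $Sp_n$ with $p\ne2$: $S^3SL_2$ ($n=4$, $p\ge5$).*
* *In $Sp_n$ with $p=2$: $SO_n$, $\Delta_q$ ($n=4$), $\mathrm G_2$ ($n=6$), or $Spin_7$ ($n=8$).*
* *In $SO_n$: $\Delta_q$ ($n=4$), $S^4SL_2$ ($n=5$, $p\ge5$), $\mathrm G_2$ ($n=7$), $PGL_3$ ($n=7$, $p=3$), $Spin_7$ or $Sp_4\otimes Sp_2$ ($n=8$).*

*Proof.* The group $J$ is semisimple, and $N(C)\ge n(n-2)/4$.

Suppose the simple factors of $J$, or Steinberg's tensor product theorem, decompose $V$ as a tensor product with factors of dimensions $a\ge b\ge2$. If $C=SL_n$, then $\dim J\le a^2+b^2-2$ forces $a=b=2$ and $J=SO_4$. Otherwise both factors are self-dual, so $\dim J\le\binom{a+1}2+\binom{b+1}2$. This forces $b=2$ and $a\le4$.

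* For $a=2$ we get $SO_4$ or $\Delta_q$.
* For $a=3$ we have $C=Sp_6$ and $\dim J\le6$, which is too small.
* For $a=4$, the inequality $\dim J\ge11$ forces $J=Sp_4\otimes Sp_2$, and then $C=SO_8$.

In the remaining case, $J$ is simple and $V$ is a Frobenius twist of a restricted module with $(n-1)^2\le4\dim J+5$. By Lübeck's lists of small modules [Lü], $J$ is a classical group on its natural module or one of:

* $\mathrm A_1$ with $n=4,5$ and $p\ge5$;
* $\mathrm A_2$ with $n=6$, or with $n=7$ and $p=3$;
* $\mathrm A_4$ with $n=10$;
* $\mathrm G_2$ with $n=7$, or $n=6$ if $p=2$;
* $Spin_7$ with $n=8$.

The 6-dimensional $\mathrm A_2$-module and the 10-dimensional $\mathrm A_4$-module are not self-dual, and they violate the bound for $SL_n$. The invariant forms and the dimension bound give the stated list for the others. ∎

**Proposition 6.** *If $G$ is simple and $c(G,H)\le1$, then $(G,H)$ is isogenous to a standard block or to an entry of Table 2.*

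We argue by induction on $\dim G$. Steps 1 and 2 treat $G$-cr subgroups, and Step 3 treats the rest. For basic facts on complete reducibility see [BMR].

### Step 1. $G$ is classical and $H$ is $G$-cr

We may take $G=SL(V)$, $Sp(V)$ or $SO(V)$. In the last case we may assume that $\dim V\ge7$, and that $\dim V$ is even if $p=2$.

If $G=SL(V)$, then $V=\bigoplus W_i$ with $W_i$ irreducible, and we put $M=S(\prod GL(W_i))$.

In the other cases, a minimal Levi subgroup containing $H$ gives a decomposition
$$V=(W_1\oplus W_1^*)\perp\dots\perp(W_r\oplus W_r^*)\perp V_0.$$
The $W_i$ are irreducible, and $V_0$ has no non-zero totally singular submodule. An irreducible submodule of $V_0$ is then non-degenerate, unless $p=2$, $G=SO(V)$ and it is a non-singular line. We postpone that possibility to case (iv). Otherwise $V_0$ is an orthogonal sum of irreducible modules $V_j$, and we put $M=\prod GL(W_i)\times\prod Cl(V_j)$, where $Cl$ is $Sp$ or $SO$.

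By (3), the images of $[H,H]$ in the groups $SL(W_i)$ and $Cl(V_j)$ have complexity at most one. So each image is the full group or is listed in Lemma 5. Replace each $\Delta_q$ by $SO_4$, and call the resulting groups the *pieces*. Let $\hat H$ be the product of the pieces and $Z(M)^\circ$. Then $H\subseteq\hat H$, and $H$ maps onto every simple factor of $\hat H_{\rm ad}$. We first identify $(G,\hat H)$.

**Comparison with $\mathbb C$.** Suppose every piece lifts inside its own classical group. Then the product of the pieces with any subtorus of $Z(M)^\circ$ is the reduction of a complex subgroup with the same description on the natural module.

If this product has complexity at most one, Lemma 1 shows that its description occurs in Table 1, so the pair is standard. The only further descriptions are $Spin_7$ and $Sp_4\otimes Sp_2$ in $SO_8$. Triality carries them to $SO_7$ and $SO_5\times SO_3$ in every characteristic [KR1, Table 1].

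By Lemma 5, comparison applies except in cases (i)–(iii) below.

**(i) Some piece is $\mathrm G_2\subset SL(W_i)$, with $p=2$.** Enlarge it to $Sp_6$, and enlarge the other pieces to the full classical groups. Comparison forces $G=SL_6$ or $SL_7$. In $SL_7$ we have $\dim\hat H=15<20$. So we get $\mathsf I_3$.

**(ii) Some piece is $PGL_3\subset SO_7$, with $p=3$.** This is the short-root subgroup $\mathrm A_2$ of $\mathrm G_2$. Enlarge it to $\mathrm G_2$, and enlarge the other pieces to the full groups. Comparison forces $\dim V\le9$. The dimension bound excludes 8 and 9. So we get $\mathsf I_2$.

**(iii) $G=Sp_{2n}$, $p=2$, and some piece is proper in $Sp(V_j)$.** Call $V_j$ *odd* if its piece is $Sp(V_j)$ or $\mathrm G_2$. Every other summand carries an invariant non-degenerate quadratic form.

Suppose at most one summand is odd. The preimage of $\hat H$ in $SO_{2n+1}$ is then described by an orthogonal decomposition, in which the odd piece, if any, becomes $SO(V_j\oplus k)$ or $\mathrm G_2\subset SO_7$. Comparison applies in $SO_{2n+1}$.

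Suppose at least two summands are odd. Comparison for $M$ gives $M=Sp_{2a}\times Sp_{2b}$ or $M=Sp_{2n-4}\times Sp_2^2$. In the first case we get $\mathsf Y$, $\mathsf I_4(m)$, or $\mathrm G_2\times\mathrm G_2\subset Sp_{12}$. The last violates the dimension bound.

In the second case $n\ge4$. The group $\mathrm G_2\times Sp_2^2\subset Sp_{10}$ violates the dimension bound, so $\hat H\subseteq SO_{2n-4}\times Sp_2^2$. This group has codimension 4 in $SO_{2n-4}\times Sp_4$, which corresponds to $SO_{2n-4}\times SO_5\subset SO_{2n+1}$. By (6), $d(SO_5)=0$. Now (5) gives $c\ge4$, a contradiction.

**From $\hat H$ to $H$.** Thus $(G,\hat H)$ is a listed block. Suppose $H\supseteq[\hat H,\hat H]$. Then either $H=\hat H$ or $Z(M)^\circ\ne1$. In the latter case $\hat H$ was identified by comparison, which applies equally to $H$.

Otherwise, one simple factor of $H$ maps onto two factors $K,K'$ of $\hat H$. The block $(G,\hat H)$ is then standard, since no entry of Table 2 has two isogenous factors. By (5),
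$$1\ge c(G,\hat H)+\dim K-d(KK').$$
Since $\dim K-2N(K)=\operatorname{rk}K$, Lemma 3(a) forces $\operatorname{rk}K=1$. Lemma 3(b) then forces $(G,\hat H)$ to be isogenous to $(Sp_4,Sp_2^2)$.

So $H$ is the graph of a $q$-Frobenius map with $q\ge1$. This gives $(SO_5,SO_3)$ for $q=1$, the block $S^3SL_2$ for $q=2,3$, and $\mathsf I_1(q)$ for $q\ge4$.

**(iv) $p=2$ and $H\subseteq SO_{2n-1}\subset G=SO_{2n}$, with $n\ge4$.** By (3) and induction, $(SO_{2n-1},H)$ is listed. Self-isogenies of $SO_{2n-1}$ are Frobenius powers up to conjugation, and these preserve the listed subgroups. So $H$ is conjugate to a listed subgroup of $SO_{2n-1}$, or to the preimage of a listed subgroup of $Sp_{2n-2}$.

* The groups $SO_{2n-1}$, $Sp_{2a}\times Sp_{2b}$, and $\mathrm G_2$ (for $n=4$) give standard blocks in $SO_{2n}$.
* The group $Sp_{2n-6}\times Sp_2^2$ gives a subgroup of codimension 4 in $SO_{2n-5}\times SO_5$. There $d(SO_5)\le1$ by (6), so $c\ge3$ by (5).
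* The group $\mathrm G_2\times Sp_{2m}$, with $m\ge1$, gives a subgroup of codimension 7 in $SO_7\times SO_{2m+1}$. There $d(SO_7)\le4$, so again $c\ge3$.
* Every other listed subgroup lifts inside $SO_{2n-1}$, because the remaining symplectic entries are Levi subgroups or their derived groups. By Lemma 1 and Table 1, only $SO_{2n-2}$ and $Spin_7\subset SO_{10}$ have complexity at most one in $G$. Both are standard.

### Step 2. $G$ is exceptional and $H\ne G$ is $G$-cr

The group $H$ lies in a subgroup $M$ that is either a proper Levi subgroup or reductive and maximal among connected subgroups. The latter are classified in [LS], with one addition in [CST] that is too small to matter here.

The dimension bound allows us to take $M$ from the middle column below. By (3) and induction, the projections of $H$ to the simple factors of $M$ are listed. The dimension bound then leaves only $H=M$ and the groups in the last column.

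| $G$; $N(G)-1$ | $M$ | Further candidates |
|---|---|---|
| $\mathrm G_2$; 5 | $\mathrm A_2$, $\mathrm A_1\mathrm A_1$, $\tilde{\mathrm A}_2$ ($p=3$) | none |
| $\mathrm F_4$; 23 | $\mathrm B_4$, $\mathrm C_3\mathrm A_1$, $\mathrm C_4$ ($p=2$) | $\mathrm D_4$; for $p=2$ also $\tilde{\mathrm D}_4$, $\mathrm B_3\tilde{\mathrm A}_1$ |
| $\mathrm E_6$; 35 | $\mathrm F_4$, $\mathrm A_5\mathrm A_1$, $\mathrm D_5T_1$, $\mathrm C_4$ ($p\ne2$) | $\mathrm D_5$, $\mathrm B_4T_1$, $\mathrm B_4$, $\mathrm A_5T_1$, $\mathrm A_5$; for $p=2$ also $\mathrm C_4\subset\mathrm F_4$ |
| $\mathrm E_7$; 62 | $\mathrm A_7$, $\mathrm D_6\mathrm A_1$, $\mathrm E_6T_1$ | $\mathrm E_6$, $\mathrm D_6T_1$, $\mathrm D_6$ |
| $\mathrm E_8$; 119 | $\mathrm D_8$, $\mathrm E_7\mathrm A_1$ | $\mathrm E_7T_1$, $\mathrm E_7$ |

A tilde denotes short roots. The special isogenies of $\mathrm G_2$ and $\mathrm F_4$ carry $\tilde{\mathrm A}_2$, $\mathrm C_4$, $\tilde{\mathrm D}_4$, $\mathrm B_3\tilde{\mathrm A}_1$ to $\mathrm A_2$, $\mathrm B_4$, $\mathrm D_4$, $\mathrm C_3\mathrm A_1$. Apart from $\mathrm C_4\subset\mathrm F_4\subset\mathrm E_6$, all other candidates have evident integral models, so Lemma 1 and Table 1 decide them.

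That last candidate is the standard $\mathrm C_4\subset\mathrm E_6$ for $p=2$. Indeed, the standard subgroup is spherical, whereas $\mathrm B_4$ is not. By (1) and the table it therefore lies in no proper parabolic subgroup, and it must be this candidate.

### Step 3. $H$ is not $G$-cr

For classical types, choose $G$ as in Step 1. Let $P=L\ltimes U$ be a minimal parabolic subgroup containing $H$. The image $\bar H$ of $H$ in $L$ lies in no proper parabolic subgroup of $L$, so it is $G$-cr. By (1), it is among the subgroups found in Steps 1 and 2. The projection $\pi:H\to\bar H$ is bijective, because $H\cap U$ is a normal unipotent subgroup of $H$.

We claim that $Z(L)^\circ\not\subseteq\bar H$. Conjugate by $U$ so that a maximal torus of $H$ lies in $L$. It is then a maximal torus of $\bar H$. If it contained $Z(L)^\circ$, injectivity of $\pi$ would make $Z(L)^\circ$ central in $H$. This would give $H\subseteq L$ and $H=\bar H$, a contradiction.

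The remaining possibilities for $\bar H$ are:

* $SL_a\times SL_b$, $SL_{n-2}T_1$ or $Sp_{n-1}$ in $SL_n$;
* $SL_n$ or $Sp_{2n-2}$ in $Sp_{2n}$;
* $SL_{\lfloor n/2\rfloor}$ or $SO_{n-2}$ in $SO_n$, or $Spin_7$ in $SO_{10}$;
* $\mathrm D_5\subset\mathrm E_6$ or $\mathrm E_6\subset\mathrm E_7$.

Filter $U$ by root levels. In these cases, its composition factors for $[\bar H,\bar H]$ are trivial or minuscule, with the following additions. For $p$ odd, the module $S^2k^n$ for $SL_n$ and the natural module of an odd orthogonal group occur. For $p=2$ and $SL_n\subset Sp_{2n}$, the Frobenius twist of $k^n$ occurs. So every factor is a simple Weyl module or a Frobenius twist of one.

A simple Weyl module has zero first cohomology. For a simply connected simple group, the first cohomology of the Frobenius kernel with trivial coefficients vanishes, unless $p=2$ and the group is $Sp_{2m}$ with $m\ge1$. In that case it is $E^{(2)}$, where $E$ is the natural module [J, II.12.2]. By inflation–restriction, all Frobenius twists of simple Weyl modules therefore have $H^1=0$, with the single exception
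$$\dim H^1(Sp_{2m},E^{(2^r)})\le1\qquad(p=2).\tag{7}$$

Let $F$ denote Frobenius. Since $\pi$ is purely inseparable, $F^r:\bar H\to\bar H$ factors through $\pi$ for all large $r$. Hence
$$H=\{z(h)F^r(h):h\in\bar H\}$$
for a cocycle $z:\bar H\to U$, where $\bar H$ acts on $U$ through $F^r$. The class of $z$ is non-trivial, so some composition factor has $H^1\ne0$. The Künneth formula rules out $SL_a\times SL_b$ with $a,b\ge2$.

It follows that $p=2$ and that $\bar H$ is one of
$$Sp_{2m}\subset SL_{2m+1},\qquad Sp_{2m}\subset Sp_{2m+2},\qquad SL_2\subset GL_2\subset Sp_4.$$
The special isogeny of $Sp_4$ reduces the third case to the second.

In the first two cases, $U$ has a central subgroup $U_0$ of dimension at most one, with trivial $\bar H$-action, such that $U/U_0\cong E$. Since $H^1(\bar H,U_0)=0$, the set $H^1(\bar H,U)$ injects into the space (7). The torus $Z(L)^\circ$ permutes the non-zero vectors of that space transitively.

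Any two subgroups can be compared using the same $r$. So $P$ and $\bar H$ determine at most one conjugacy class of subgroups $H$ that are not $G$-cr. The two parabolic subgroups with Levi factor $L$ are exchanged by an automorphism of $G$ that preserves $\bar H$.

Finally, these classes are realized by $SO_{2m+1}\subset SL_{2m+1}$ and by $SO_{2m+1}\subset SO_{2m+2}\subset Sp_{2m+2}$. Neither subgroup is $G$-cr, because the radical line of the orthogonal module $k^{2m+1}$ has no invariant complement. The first pair is standard, and the second is isogenous to the standard block $(SO_{2m+3},SO_{2m+1})$. This proves Proposition 6. ∎

A subgroup of $\prod G_i$ is completely reducible exactly when all its projections are [BMR, Lemma 2.12]. So Step 3 also proves **Corollary C**.

## 5. Proof of Theorem A

**Part 1.** The assertion about the $\mathsf I_j$ is in Lemma 4. If $D$ has no block $\mathsf Y$, the equality of complexities is Lemma 1.

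The marked block $\mathsf Q'_3=(SL_5,SL_3\times\underline{SL_2})$ has $c=0$ and $s=1$. Since $\mathsf Q'_3*\mathsf P_0$ is spherical by (BM), it has $d=1$. These are also the values of $c$ and $d$ for $\mathsf Y$.

Each block $\mathsf Y$ of $D$ is either a direct factor or attached to the rest by the operation $*$. By Lemma 2, replacing it by $\mathsf Q'_3$ does not change the complexity. Replacing these blocks one at a time proves part 1. The "if" direction of part 2 follows.

**Part 2.** Let $c(X)\le1$. All blocks $X_i$ have complexity at most one. By Proposition 6 we may assume that each is a listed block, defined and split over $\mathbb F_p$.

Suppose a simple factor $K$ of $H$ maps onto factors $K_i\subseteq H_i$ and $K_j\subseteq H_j$, with $i\ne j$. Project to $G_i\times G_j$, and enlarge the image of $H$ so that only this identification remains. Then (5) gives
$$1\ge c(X_i)+c(X_j)+\dim K-d(K_i)-d(K_j).\tag{8}$$
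Recall that $d(K_j)\le\dim K-N(K)$. We draw three consequences.

* If $X_i$ is one of $\mathsf I_1,\dots,\mathsf I_4$, the right side of (8) is at least 2 by Lemma 4. So such a block shares no simple factor. As $H_i$ is semisimple, the block is a direct factor of $X$, and its complement is spherical. We split it off.
* The factor $\mathrm G_2$ of a block $\mathsf Y$ is not shared, since the right side would be at least 5.
* A factor $K$ of rank at least 2 is adjacent to at most one non-trivial block. Otherwise the right side would be at least $\operatorname{rk}K$, by Lemma 3(a).

*The graph $\Gamma(X)$ is a forest.* Suppose a cycle passes through $r\ge2$ blocks. Each of them has two shared factors $K_i,K_i'$, so it is a non-trivial standard block. By the third consequence, all these factors have type $\mathrm A_1$.

Project to these $r$ blocks and keep only the $r$ identifications along the cycle. The resulting subgroup has codimension $3r$ in $\prod H_i$. By (5) and Lemma 3(b),
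$$c(X)\ge\sum_i\bigl(c(X_i)+3-d(K_iK_i')\bigr)\ge r\ge2,$$
a contradiction.

*All twists can be removed.* This extends an argument of [KR2] from two blocks to a forest.

First let $K$ have type $\mathrm A_1$. After conjugating inside $\prod H_i$, each projection $K\to K_i$ is a power $F^{e(i,K)}$ of Frobenius on simply connected covers. Applying $F^{n_i}$ to $G_i$ preserves $H_i$ and adds $n_i$ to every exponent at $i$. Since the graph is a forest, we can choose integers $n_i\ge0$ such that, for each $K$, the sum $n_i+e(i,K)$ is independent of $i$. All factors of type $\mathrm A_1$ then become untwisted diagonals.

Now let $\operatorname{rk}K\ge2$. Choose an adjacent block $i$, taking the non-trivial one if there is one. Let $\tilde K_i$ be the simply connected cover of $K_i$. Choose an isogeny $\tilde K_i\to K$ whose composite with the projection to $K_i$ is $F^e$ followed by the covering map.

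Every other adjacent block $j$ is trivial, so we obtain an isogeny $\tilde K_i\to G_j$. Replace $G_j$ by $\tilde K_i$ through this isogeny, and then apply $F^e$ to that factor. This makes $K$ an untwisted diagonal and changes no other factor of $H$.

Finally, $Z(H)^\circ$ is a subtorus of $\prod Z(H_i)^\circ$. So the pair is now $X_k(D)$ for a diagram $D$, and part 1 gives the condition on $X_{\mathbb C}(D)$. ∎

## 6. Proof of Theorem B

**Liftability.** If no block belongs to Table 2, the pair is liftable by Theorem A. Conversely, a lift of a pair projects to a lift of each block. So we must show that no entry of Table 2 is liftable.

A lift would have the same complexity, by Lemma 1. It would also have the same types of $G$ and $H$, up to interchanging $\mathrm B$ and $\mathrm C$ when $p=2$. Table 1 has no such entry for $\mathsf Y$, $\mathsf I_3$ or $\mathsf I_4(m)$.

For $\mathsf I_2$, the only candidate is $SL_3\subset SO_7$ acting on $\mathbb C^3\oplus(\mathbb C^3)^*\oplus\mathbb C$. Every reduction of this module is reducible. But every pair isogenous to $\mathsf I_2$ is irreducible on $k^7$.

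For a subgroup of type $\mathrm A_1$ in $Sp_4$, let $\pm u,\pm v$ be its weights on the natural module, with $u\ge v\ge0$. Put $t=u/v$. Reduction modulo $p$ preserves $t$. So do isogenies, except that for $p=2$ they may replace $t$ by $(t+1)/(t-1)$.

Over $\mathbb C$ we have $t\in\{1,3,\infty\}$, so a liftable pair has $t\in\{1,2,3,\infty\}$. For $\mathsf I_1(q)$ we have $t=q\ge4$. Hence these pairs are not liftable. They are pairwise non-isogenous because $(q+1)/(q-1)<2$.

**The connected pairs.** By Theorem A, it remains to find the connected pairs $X\ne\mathsf Y$ with $c(X)\le1$ that have a block $\mathsf Y$. Such a pair is $\mathsf Y*Z$ for a connected marked pair $Z$. By Lemma 2,
$$c(\mathsf Y*Z)=c(Z)+2-d(Z).$$
So $d(Z)$ is 1 or 2.

*Suppose $d(Z)=2$.* Projection to a block cannot decrease $d$. By Lemmas 3(c) and 4, a block adjacent to the marked factor is therefore some $\mathsf P_n$. We claim that $Z$ has no other block.

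Otherwise one of the factors of $\mathsf P_n$ is shared with another block. The identity component of the generic stabilizer must then also lie in a generic Borel subgroup of the shared factor.

If the shared factor is the marked one, this group fixes two lines in $k^2$, so $d(Z)\le1$.

If the shared factor is $Sp_{2n}$, the group fixes a generic line in $k^{2n}$. By the flag computation in Lemma 4, it also preserves a non-degenerate plane $\Pi\subset k^{2n}$, on which it acts as on the marked $k^2$. The orthogonal projection of the generic line is a second fixed line in $\Pi$. Again $d(Z)\le1$.

Hence $Z=\mathsf P_n$, and $\mathsf Y*\mathsf P_n$ is spherical. In particular, $\mathsf Y$ and the $\mathsf Y*\mathsf P_n$ are the only connected spherical pairs with a block $\mathsf Y$.

*Suppose $d(Z)=1$.* Then $Z$ must be spherical. By Lemma 2 and the previous case, the conditions $c(Z)=0$ and $d(Z)=1$ hold exactly when $Z*\mathsf P_0$ is spherical and $Z$ is not some $\mathsf P_n$.

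If $Z$ has a block $\mathsf Y$, the previous case applied to $Z*\mathsf P_0$ gives $Z=\mathsf Y$. Otherwise, Theorem A and (BM) show that $Z$ is one of $\mathsf Q_n$, $\mathsf Q'_n$, $\mathsf R_n$ and $\mathsf P_m*\mathsf P_n$. Each of these five choices satisfies the conditions, so $c(\mathsf Y*Z)=1$. ∎
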